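\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\dokaz}{\noindent{\bf Proof. }}
\newcommand{\edokaz}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Nagata-Assouad dimension via faces of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodskiy, Dydak, Higes, and Mitra proved that the Nagata-Assouad dimension of a
metric space $X$, if finite, is at most $n$ exactly when $S^n$ is a Lipschitz
extensor of $X$. We give a short self-contained proof. The sphere is taken to be
the boundary of a cube, and each of the $n+1$ families in the definition of
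dimension is paired with one coordinate. Each implication then comes from one
explicit formula. The same two formulas give the large scale and small scale
versions of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Covering dimension can be described either by covers or by extension of maps
into spheres (see \cite{HW} and \cite{Eng}). In Lipschitz geometry the first
description leads to the {\it Nagata-Assouad dimension} $\dim_{NA}$, introduced
by Assouad \cite{Assouad} and studied in depth by Lang and Schlichenmaier
\cite{LS}. The second leads to Lipschitz extensors.

We call a map {\it $\lambda$-Lipschitz} if it multiplies distances by at most
$\lambda$. A metric space $E$ is called a {\it Lipschitz extensor} of $X$, with
constant $K\ge 1$, when for all $\lambda>0$ every $\lambda$-Lipschitz map from a
subset of $X$ to $E$ is the restriction of a $K\lambda$-Lipschitz map $X\to E$.
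Our subject is the main result of Brodskiy, Dydak, Higes, and Mitra
\cite[Theorem 4.1]{BDHM}:

\begin{Thm}\label{IntroThm}
Let $\dim_{NA}(X)<\infty$ and $n\ge 0$. Then $\dim_{NA}(X)\le n$ if and only if
$S^n$ is a Lipschitz extensor of $X$.
\end{Thm}

Fukano \cite[Theorem 1.2]{FukanoExp} recently showed that the finiteness
assumption cannot be removed for any $n\ge 1$.

The proof in \cite{BDHM} treats $S^n$ as the boundary of a simplex and has four
stages. Extension of maps is shown to be equivalent to refinement of
$(n+2)$-element covers with control of Lebesgue numbers. That equivalence is
used to pass from $S^n$ to $S^{n+1}$. A barycentric map to a nerve is then
pushed off each top-dimensional simplex. Finally, a result of \cite{LS} converts
covers of small multiplicity into unions of $r$-disjoint families. Later
variants of the theorem use the same tools. The nerve argument appears in
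\cite[Corollary 2.7]{CDSV} and barycentric maps appear in the coarse version
\cite{DM}. Fukano's treatment of the logarithmic version contains analogs of the
first and last stages \cite[Proposition 4.9 and Lemma 4.4]{FukanoLog}. The
``only if'' part of \ref{IntroThm} is also a special case of the general
extension theorem of \cite{LS}.

The proof below needs none of the four stages. It works directly with
$r$-disjoint families, so multiplicity, Lebesgue numbers, partitions of unity,
nerves, and spheres of other dimensions do not occur. Its only outside
ingredient is McShane's formula for extending a real-valued function, which we
recall. The two constructions are in Section~\ref{SecCubes}, and the theorem is
deduced from them in Section~\ref{SecMain}.

Several of the ideas are borrowed. Preimages of opposite faces of a cube are the
standard link between maps to spheres and the Eilenberg-Otto theorem on
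partitions \cite{EO}, \cite{Eng}. Letting the $i$-th disjoint family take care
of the $i$-th pair of faces is the argument by which Addis and Gresham \cite{AG}
show that $C$-spaces are weakly infinite-dimensional, and such families go back
to Ostrand \cite{Ostrand}. Moving a map off the origin and projecting radially
is the method of unstable values \cite[Chapter VI]{HW}. As in \cite{BDHM}, we
lower the dimension by one at a time, by extending a map from the preimage of a
boundary. A related removal of one family from a group of families, carried out
in a nerve, occurs in work on mean dimension \cite[Section 4]{EN}. What we add
is the regrouping \eqref{Regroup}, for which we know no earlier source, and the
formula \eqref{Push}, which carries out the classical perturbation with
Lipschitz control in one step.

\section{Nagata-Assouad dimension and $(r,D)$-sets}\label{SecSets}

Throughout, $(X,d)$ is a metric space. For $Y\subset X$ we write
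$B(Y,r)=\{x\in X\mid \dist(x,Y)<r\}$, with the convention
$\inf\emptyset=\infty$. A family of subsets of $X$ is {\it $r$-disjoint} if
$d(x,y)\ge r$ whenever $x$ and $y$ lie in different members of it.

\begin{Def}
Let $r,D>0$. A subset of $X$ is an {\it $(r,D)$-set} if it is the union of an
$r$-disjoint family of sets of diameter at most $D$. The members of that family
are called its {\it pieces}.
\end{Def}

In these terms Definition 2.1 of \cite{BDHM} reads as follows.

\begin{Def}\label{DefDim}
We write $\dim_{NA}(X)\le n$ if there is $c>0$ such that, for every $r>0$, the
space $X$ is a union of $n+1$ $(r,cr)$-sets.
\end{Def}

Asking for this only for sufficiently small $r$ defines the {\it capacity
dimension}. Asking for it only for sufficiently large $r$ defines the {\it
asymptotic dimension with Higson property}. A strict inequality in the
definition of $r$-disjointness would affect only the constants.

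\begin{Lem}\label{Sets}
Let $r,D>0$.
\begin{enumerate}
\item A subset of an $(r,D)$-set is an $(r',D')$-set whenever $0<r'\le r$ and
$D'\ge D$.
\item If $Y$ is a $(3r,D)$-set, then $B(Y,r)$ is an $(r,D+2r)$-set.
\item The union of two $(r,D)$-sets at distance at least $r$ from each other is
an $(r,D)$-set.
\end{enumerate}
\end{Lem}
\dokaz For (1), intersect the pieces with the subset. For (2), replace each
piece $U$ by $B(U,r)$. For (3), take the pieces of both sets.
\edokaz

\section{Boundaries of cubes as Lipschitz extensors}\label{SecCubes}

In this section we pass from extensions to covers (\ref{Fewer}) and from covers
to extensions (\ref{Extend}), each time at a single scale.

Fix $n\ge 0$. Give $\RR^{n+1}$ the norm $\|z\|=\max_{0\le i\le n}|z_i|$ and put
$$Q=[-1,1]^{n+1},\qquad \partial Q=\{z\in Q\mid z_i=\pm1\text{ for some }i\}.$$
A map into $Q$ is $\lambda$-Lipschitz exactly when all of its coordinates are.

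We use two elementary facts. First, a $\lambda$-Lipschitz function
$u\colon A\to[-1,1]$, $A\subset X$, has the $\lambda$-Lipschitz extension
$X\to[-1,1]$ given by McShane's formula \cite{McShane}
\begin{equation}\label{McS}
x\mapsto\min\Bigl(1,\ \inf_{a\in A}\bigl(u(a)+\lambda\, d(x,a)\bigr)\Bigr).
\end{equation}
Second, nonzero vectors $v,w$ in any normed space satisfy
\begin{equation}\label{Radial}
\Bigl\|\frac{v}{\|v\|}-\frac{w}{\|w\|}\Bigr\|
\le\frac{\|v-w\|+\bigl|\|w\|-\|v\|\bigr|}{\|v\|}
\le\frac{2\|v-w\|}{\|v\|}.
\end{equation}

The first proposition distributes one set $Z$ among $n+1$ others. A map to
$\partial Q$ sends $X_i$ to the face $z_i=1$. The part of $Z$ sent to that face
is close to $X_i$ and only thickens its pieces. The part sent to the opposite
face is far from the thickened pieces and can be added as it is.

\begin{Prop}\label{Fewer}
Let $r,D>0$ and $K\ge1$. Assume that every $\frac2r$-Lipschitz map from a subset
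of $X$ to $\partial Q$ has a $\frac{2K}r$-Lipschitz extension $X\to\partial Q$.
Then the union of any $n+2$ $(3r,D)$-sets in $X$ can be covered by $n+1$
$(\frac rK,D+2r)$-sets.
\end{Prop}
\dokaz Call the given sets $X_0,\ldots,X_n$ and $Z$. Define a
$\frac2r$-Lipschitz map $f\colon X\to Q$ by
$$f_i(x)=\max\Bigl(-1,\ 1-\frac2r\dist(x,X_i)\Bigr).$$
By assumption there is a $\frac{2K}r$-Lipschitz map $g\colon X\to\partial Q$
equal to $f$ on $f^{-1}(\partial Q)$. The sets $P_i=g_i^{-1}(1)$ and
$N_i=g_i^{-1}(-1)$, $0\le i\le n$, together cover $X$, and
$\dist(P_i,N_i)\ge r/K$.

If $f_i(x)=\pm1$, then $f(x)\in\partial Q$ and so $g_i(x)=f_i(x)$. Since $f_i=1$
on $X_i$ and $f_i=-1$ outside $B(X_i,r)$, this gives
$$X_i\subset P_i\subset B(X_i,r).$$
Put
\begin{equation}\label{Regroup}
Y_i=P_i\cup(N_i\cap Z),\qquad 0\le i\le n.
\end{equation}
These sets cover $X_0\cup\dots\cup X_n\cup Z$. Both $P_i$ and $N_i\cap Z$ are
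$(\frac rK,D+2r)$-sets by parts (1) and (2) of \ref{Sets}, hence so is $Y_i$ by
part (3).
\edokaz

For the converse we extend a given map into the solid cube and then move it off
the origin. Over the $i$-th set of the cover this is done by the $i$-th
coordinate.

\begin{Prop}\label{Extend}
Assume that $X$ is the union of $(r,D)$-sets $X_0,\ldots,X_n$ and that
$0<\lambda\le\frac1{4D}$. Then every $\lambda$-Lipschitz map
$f\colon A\to\partial Q$, $A\subset X$, has a $24(\lambda+\frac1r)$-Lipschitz
extension $X\to\partial Q$.
\end{Prop}
\dokaz Use \eqref{McS} to extend $f$ to a $\lambda$-Lipschitz map
$F\colon X\to Q$. On each piece $U$ of $X_i$ let $g_i$ be the constant $-1$ if
$F_i<0$ throughout $U$, and the constant $1$ otherwise. As $F_i$ varies by at
most $\lambda D\le\frac14$ on $U$, we have $g_iF_i\ge-\frac14$ on $X_i$. The
pieces are $r$-disjoint, so $g_i$ is $\frac2r$-Lipschitz on $X_i$. Extend each
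$g_i$ by \eqref{McS} to get a $\frac2r$-Lipschitz map $g\colon X\to Q$, and put
\begin{equation}\label{Push}
h=F+t\cdot g,\qquad\text{where } t(x)=1-\|F(x)\|.
\end{equation}
On $A$ we have $t=0$ and $h=f$. Since $t$ is $\lambda$-Lipschitz, $0\le t\le1$,
and $\|g\|\le1$, the map $h$ is $(2\lambda+\frac2r)$-Lipschitz.

At a point of $X_i$ we have $g_i=\pm1$, and therefore
$$\|h\|\ge\|F\|-t=1-2t\qquad\text{and}\qquad
\|h\|\ge g_ih_i=g_iF_i+t\ge t-\tfrac14 .$$
Adding the first inequality to twice the second gives $3\|h\|\ge\frac12$. Thus
$\|h\|\ge\frac16$ on all of $X$. By \eqref{Radial}, the map
$h/\|h\|\colon X\to\partial Q$ is a $12(2\lambda+\frac2r)$-Lipschitz extension
of $f$.
\edokaz

\section{Spheres and Nagata-Assouad dimension}\label{SecMain}

Apply \eqref{Radial} to the maximum norm and to the euclidean norm. It shows
that the radial projections $S^n\to\partial Q$ and $\partial Q\to S^n$, which
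are inverse to each other, are Lipschitz. So $S^n$ is a Lipschitz extensor of
$X$ exactly when $\partial Q$ is one. We can now prove \ref{IntroThm}.

\begin{Thm}\label{Main}
For an integer $n\ge0$ and a metric space $X$ with $\dim_{NA}(X)<\infty$, these
two statements are equivalent:
\begin{itemize}
\item[a.] The sphere $S^n$ is a Lipschitz extensor of $X$.
\item[b.] $\dim_{NA}(X)\le n$.
\end{itemize}
\end{Thm}
\dokaz b)$\implies$a). Let $c$ be as in \ref{DefDim}. Given $\lambda>0$, apply
\ref{Extend} with $r=\frac1{4c\lambda}$ and $D=cr$. It shows that $\partial Q$
is a Lipschitz extensor of $X$ with constant $24(1+4c)$.

a)$\implies$b). Let $\partial Q$ be a Lipschitz extensor of $X$ with constant
$K\ge1$. Let $m=\dim_{NA}(X)$, with constant $c$ in \ref{DefDim}, and suppose
$m>n$. Given $s>0$, put $r=Ks$ and write $X$ as a union of $m+1$
$(3r,3cr)$-sets. Use \ref{Fewer} to replace $n+2$ of them by $n+1$ sets, and
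keep the others. Now $X$ is a union of $m$ sets, each of which is an
$(s,K(3c+2)s)$-set. Since $s$ was arbitrary, $\dim_{NA}(X)\le m-1$, a
contradiction.
\edokaz

Following \cite[Definition 3.7]{BDHM}, call $E$ a {\it large scale}
(respectively, {\it small scale}) {\it Lipschitz extensor} of $X$ if, for some
$K\ge 1$ and $M>0$, the extension property of the Introduction holds for all
$\lambda<M$ (respectively, for all $\lambda>M$). Replacing $S^n$ by $\partial Q$
changes only $K$ and $M$. The same argument then gives Theorem 4.2 of
\cite{BDHM}.

\begin{Thm}\label{Scales}
Let $\delta(X)$ denote the asymptotic dimension with Higson property
(respectively, the capacity dimension) of $X$. For $n\ge0$ and
$\delta(X)<\infty$, these two statements are equivalent:
\begin{itemize}
\item[a.] The sphere $S^n$ is a large scale (respectively, small scale)
Lipschitz extensor of $X$.
\item[b.] $\delta(X)\le n$.
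\end{itemize}
\end{Thm}
\dokaz We follow the scales through the proof of \ref{Main}. In the large scale
case, let the covers of \ref{DefDim} exist at all scales above $r_0$. The proof
of b)$\implies$a) uses only the cover at scale $\frac1{4c\lambda}$, so it works
for all $\lambda<\frac1{4cr_0}$. The proof of a)$\implies$b) uses only the cover
at scale $3Ks$ and the extension property for $\lambda=\frac2{Ks}$, so it works
whenever $Ks>\max(\frac{r_0}3,\frac2M)$. In the small scale case the covers
exist at all scales below $r_0$, and the two arguments work for
$\lambda>\frac1{4cr_0}$ and for $Ks<\min(\frac{r_0}3,\frac2M)$.
\edokaz

\begin{thebibliography}{99}

\bibitem{AG} D.~F.~Addis and J.~H.~Gresham, {\it A class of infinite-dimensional
spaces. Part I: Dimension theory and Alexandroff's problem}, Fund. Math. 101
(1978), 195--205.

\bibitem{Assouad} P.~Assouad, {\it Sur la distance de Nagata}, C. R. Acad. Sci.
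Paris S\'er. I Math. 294 (1982), 31--34.

\bibitem{BDHM} N.~Brodskiy, J.~Dydak, J.~Higes, and A.~Mitra, {\it
Nagata-Assouad dimension via Lipschitz extensions}, arXiv:math/0601226.
Statement numbers refer to the version of January 2006.

\bibitem{CDSV} M.~Cencelj, J.~Dydak, J.~Smrekar, and A.~Vavpeti\v c, {\it
Sublinear Higson corona and Lipschitz extensions}, arXiv:math/0608686.

\bibitem{DM} J.~Dydak and A.~Mitra, {\it Large scale absolute extensors},
arXiv:1304.5987.

\bibitem{EO} S.~Eilenberg and E.~Otto, {\it Quelques propri\'et\'es
caract\'eristiques de la dimension}, Fund. Math. 31 (1938), 149--153.

\bibitem{EN} G.~A.~Elliott and Z.~Niu, {\it Mean dimension and radius of
comparison}, arXiv:2610.11143.

\bibitem{Eng} R.~Engelking, {\it Dimension Theory}, North-Holland, Amsterdam,
1978.

\bibitem{FukanoExp} R.~Fukano, {\it Expanders with uniform Lipschitz extension
properties}, arXiv:2612.24606.

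\bibitem{FukanoLog} R.~Fukano, {\it Logarithmic Nagata dimension and almost
bi-Lipschitz geometry}, arXiv:2612.39755.

\bibitem{HW} W.~Hurewicz and H.~Wallman, {\it Dimension Theory}, Princeton
University Press, 1941.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, {\it Nagata dimension,
quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005,
no.~58, 3625--3655.

\bibitem{McShane} E.~J.~McShane, {\it Extension of range of functions}, Bull.
Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Ostrand} P.~A.~Ostrand, {\it Dimension of metric spaces and Hilbert's
problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\end{thebibliography}

\end{document}
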